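\documentclass[a4paper,oneside,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Monge's problem in synthetic Lorentzian spacetimes\\ without needle decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Akdemir's theorem that the Monge problem for the time separation cost has a solution on globally hyperbolic spacetimes satisfying $TMCP^+(K,N)$. The proof combines Kantorovich duality with one volume estimate: two potentials of different slopes can be close only on a small set. It uses no transport rays, disintegration or measurable selection. It also uses no non-branching hypothesis, which can therefore be removed from the theorem.
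\end{abstract}

\tableofcontents

\section{Introduction}

Monge \cite{Monge} asked for a map carrying one mass distribution onto another while minimizing the total distance travelled. Kantorovich \cite{Kantorovich} enlarged the class of competitors from maps to couplings, which makes the problem linear. The difficulty is to return from couplings to maps. For the distance cost there are usually many optimal couplings, and some of them split mass.

This paper concerns the Lorentzian form of the question. Let $(X,d,\m,\ell)$ be a measured globally hyperbolic Lorentzian length space, with time separation $\ell$, and let $\mu,\nu$ be compactly supported probability measures on $X$. The Lorentzian Kantorovich problem is
\begin{equation}\label{eq:K}
\sup_{\pi\in\Pi(\mu,\nu)}\int_{X\times X}\ell(x,y)\,d\pi(x,y),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings. The Lorentzian Monge problem asks for a maximizer of the form $(Id,T)_\#\mu$.

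In the Riemannian signature, the usual approach goes back to Sudakov \cite{Sudakov}: one cuts the space into transport rays and solves a one-dimensional problem on each ray. The first complete Euclidean solution was obtained with PDE methods by Evans--Gangbo \cite{EG}. Proofs along rays were given by Caffarelli--Feldman--McCann \cite{CFM}, Trudinger--Wang \cite{TW} and Ambrosio \cite{Ambrosio}, and on manifolds by Feldman--McCann \cite{FM}. Bianchini--Cavalletti \cite{BC} and Cavalletti \cite{Cavalletti} extended the method to metric measure spaces whose geodesics do not branch, or essentially do not branch. A different route, free of disintegration, was found by Champion--De Pascale \cite{CDP} for arbitrary norms and extended by Kobayashi \cite{Kobayashi} to a class of projective metrics. It allows branching, but relies on straight segments and on the auxiliary cost $|x-y|^2$.

In the Lorentzian signature, the Monge problem on smooth Lorentz--Finsler spacetimes was solved by Suhr \cite{Suhr} and Kell--Suhr \cite{KS}; see Assouline--Manini \cite{AM} for electromagnetic costs. Synthetic timelike Ricci bounds, and the associated needle decomposition, were developed in \cite{McCann20,CM,Braun,BM}. Building on this theory, Akdemir \cite[Theorem 1.1]{Akdemir} obtained optimal maps for timelike $1$-separated pairs on $p$-essentially non-branching $TMCP^+(K,N)$ spacetimes. That argument uses the uniqueness of optimal maps for the cost $\ell^p$, $0<p<1$, to discard branching points. It then disintegrates $\m$ along rays, proves that the conditional measures are absolutely continuous, and glues monotone rearrangements.

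We prove the following statement directly from the definitions.

\begin{theorem}[Solution to the Lorentzian Monge problem]\label{thm:main}
Let $(X,d,\m,\ell)$ be a measured globally hyperbolic Lorentzian length space satisfying $TMCP^+(K,N)$, where $K\in\R$ and $N\in(1,\infty)$. Let $\mu,\nu\in\Pc(X)$ with $\mu\ll\m$. Suppose that \eqref{eq:K} has a maximizer $\pi$ concentrated on $\{\ell>0\}$; this is the case if $(\mu,\nu)$ is timelike $1$-separated or timelike $1$-dualisable. Then there is a Borel map $T:X\to X$ with $T_\#\mu=\nu$ and
\[
\int_X\ell(x,T(x))\,d\mu(x)=\int_{X\times X}\ell(x,y)\,d\pi(x,y).
\]
\end{theorem}

Theorem \ref{thm:main} contains \cite[Theorem 1.1]{Akdemir}. It also contains the variants in \cite[Section 5]{Akdemir}, which assume forward essential non-branching together with the negligibility of a backward branching set. Neither assumption is needed here, and Remark \ref{rem:branching} shows that the gain is real. On the other hand, our argument says nothing about the ray structure of $T$, and it does not replace the localization results of \cite{Akdemir}.

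The strategy is to make each source point choose one piece of the target. We divide the target into pieces labelled $k=1,2,\dots$, and multiply the cost of reaching the $k$-th piece by $1+\eps/k$. Each piece then has its own dual potential, of slope $1+\eps/k$. Let $\sigma$ be a limit of optimal couplings as $\eps\to0$. If a set of positive measure sends mass to two pieces under $\sigma$, duality shows that their potentials differ on that set by $o(\eps)$ on average. The measure contraction property shows that they differ by at least a constant times $\eps$. So almost every point uses only one piece. Repeating this with smaller and smaller pieces produces $T$.

Several ingredients have a history. Selecting a coupling by a vanishing perturbation of the cost, or by a secondary variational problem, comes from \cite{CFM,AP,AKP,BB} and is central to \cite{CDP}. Approximating the target by finitely many points, and contracting towards each of them, is the method of \cite{BC} and Cavalletti--Huesmann \cite{CH}, and it is used in \cite{CM,Akdemir}. In those works non-branching keeps the contracted sets apart. We rely instead on the star-shapedness of additively weighted Voronoi cells, a classical fact in semi-discrete transport (see \cite{GKPR,DO}). The covering of $\{\ell>0\}$ by rectangles follows McCann \cite[Section 7]{McCann20}. We are not aware of an earlier use of Proposition \ref{prop:slopes}, or of the way it is applied in Proposition \ref{prop:separation}.

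Section \ref{sec:setup} fixes the setting and records the form of measure contraction that we use. Section \ref{sec:potentials} proves the estimate for potentials of different slopes. Section \ref{sec:monge} constructs the optimal map.

\section{Setup}\label{sec:setup}

\subsection{Lorentzian length spaces}

Throughout, $(X,d,\m,\ell)$ is a measured globally hyperbolic Lorentzian length space \cite{KuSa,McCann24}, with the conventions of \cite[Section 2]{Akdemir}. Thus $(X,d)$ is a proper metric space, $\m$ is a Radon measure, and $\ell:X^2\to\{-\infty\}\cup[0,\infty)$ satisfies $\ell(x,x)\ge0$. We write $x\le y$ if $\ell(x,y)\ge0$ and $x\ll y$ if $\ell(x,y)>0$, and we put $X^2_\ll:=\{\ell>0\}$. The causal future and past of a set $A$ are denoted by $J^+(A)$ and $J^-(A)$. We use only the following properties:
\begin{enumerate}
\item the reverse triangle inequality $\ell(x,y)\ge\ell(x,z)+\ell(z,y)$ holds for all $x,y,z\in X$;
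\item $\ell$ is upper semicontinuous and $\ell_+:=\max\{\ell,0\}$ is continuous, so $X^2_\ll$ is open;
\item $J^+(A)\cap J^-(B)$ is compact whenever $A$ and $B$ are compact.
\end{enumerate}

For $x\ll y$ and $t\in(0,1)$, the set of $t$-intermediate points is
\[
Z_t(x,y):=\{z\in X:\ \ell(x,z)=t\,\ell(x,y),\ \ \ell(z,y)=(1-t)\,\ell(x,y)\}.
\]
A \emph{timelike geodesic} is a continuous curve $\gamma:[0,1]\to X$ with $\ell(\gamma_s,\gamma_t)=(t-s)\ell(\gamma_0,\gamma_1)>0$ whenever $s<t$. In particular $\gamma_t\in Z_t(\gamma_0,\gamma_1)$. We write $e_t(\gamma):=\gamma_t$.

\subsection{Lorentzian optimal transport}

Let $\Pc(X)$ be the set of compactly supported Borel probability measures on $X$. A coupling is \emph{chronological} if it is concentrated on $X^2_\ll$.

A timelike $1$-dualisable pair has a chronological maximizer of \eqref{eq:K} by definition \cite{CM,Akdemir}. A pair $\mu,\nu\in\Pc(X)$ is \emph{timelike $1$-separated} \cite{McCann20} if there are lower semicontinuous functions $u,v$, with values in $\R\cup\{+\infty\}$, such that $u(x)+v(y)\ge\ell(x,y)$ on $\spt\mu\times\spt\nu$, the equality set lies in $X^2_\ll$, and this set supports some $\pi\in\Pi(\mu,\nu)$. Such a $\pi$ is chronological. It is a maximizer, because every $\pi'\in\Pi(\mu,\nu)$ satisfies $\int\ell\,d\pi'\le\int u\,d\mu+\int v\,d\nu=\int\ell\,d\pi$. Both notions therefore imply the hypothesis of Theorem \ref{thm:main}.

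The only result from optimal transport that we quote is Kantorovich duality, without attainment of the dual problem. We state it for maximization.

\begin{theorem}[{\cite[Theorem 5.10(i)]{Villani}}]\label{thm:duality}
Let $\alpha,\beta$ be Borel probability measures on Polish spaces $X,Y$, and let $c:X\times Y\to[-\infty,\infty)$ be upper semicontinuous and bounded above. Then
\[
\sup_{\sigma\in\Pi(\alpha,\beta)}\int c\,d\sigma=\inf\Big\{\int\varphi\,d\alpha+\int\psi\,d\beta\Big\},
\]
where the infimum runs over bounded continuous $\varphi,\psi$ with $\varphi(x)+\psi(y)\ge c(x,y)$ for all $x,y$.
\end{theorem}

We turn to the curvature assumption. Put $\kappa:=\sqrt{|K|/(N-1)}$. For $s\in(0,1]$ and $\theta>0$, the distortion coefficient $\tau^{(s)}_{K,N}(\theta)$ equals $s$ if $K=0$, and
\[
\tau^{(s)}_{K,N}(\theta)^N=s\Big(\frac{\sinh(s\kappa\theta)}{\sinh(\kappa\theta)}\Big)^{N-1}\qquad\text{if }K<0.
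\]
If $K>0$, one replaces $\sinh$ by $\sin$ and sets the coefficient equal to $+\infty$ when $\kappa\theta\ge\pi$.

\begin{definition}[\cite{Braun,Akdemir}]\label{def:TMCP}
The spacetime satisfies $TMCP^+(K,N)$ if the following holds. Let $\mu_0=\rho_0\m\in\Pc(X)$ and $y\in X$, with $x\ll y$ for all $x\in\spt\mu_0$. Then there is a probability measure $\eta$ on timelike geodesics with $(e_0)_\#\eta=\mu_0$ and $(e_1)_\#\eta=\delta_y$ such that
\begin{equation}\label{eq:TMCP}
\int_X\rho_t^{1-1/N'}\,d\m\ \ge\ \int_X\tau^{(1-t)}_{K,N'}(\ell(x,y))\,\rho_0(x)^{1-1/N'}\,d\m(x)
\end{equation}
for all $t\in[0,1)$ and $N'\ge N$. Here $\rho_t$ is the density of the absolutely continuous part of $(e_t)_\#\eta$.
\end{definition}

The usual formulation also asks that $\eta$ be optimal for the cost $\ell^p$. This is automatic, since $\mu_0$ and $\delta_y$ have only one coupling. From now on we assume $TMCP^+(K,N)$. It enters the proof only through the following standard consequence.

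\begin{lemma}[Contraction towards a point]\label{lem:contraction}
For every $D>0$ there is a constant $C\ge1$ with the following property. Let $y\in X$, $t\in(0,1)$, and let $A,H\subset X$ be Borel sets of finite measure. If $0<\ell(x,y)\le D$ and $Z_t(x,y)\subset H$ for all $x\in A$, then
\[
\m(H)\ge(1-Ct)\,\m(A).
\]
\end{lemma}

\begin{proof}
By inner regularity we may assume that $A$ is compact and $\m(A)>0$. Apply Definition \ref{def:TMCP} to the normalized restriction of $\m$ to $A$. Since $(e_t)_\#\eta$ is concentrated on $H$, H\"older's inequality and \eqref{eq:TMCP} give
\[
\m(H)^{1/N}\ge\int_X\rho_t^{1-1/N}\,d\m\ge\m(A)^{1/N}\inf_{0<\theta\le D}\tau^{(1-t)}_{K,N}(\theta).
\]
For $s\in(0,1)$ we have $\sin(su)\ge s\sin u$ on $[0,\pi]$ by concavity, and $\sinh(su)\ge se^{-(1-s)u}\sinh u$ for $u>0$ because $e^{-u}\sinh(u)/u$ is decreasing. So for every sign of $K$ and $0<\theta\le D$,
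\[
\tau^{(1-t)}_{K,N}(\theta)^N\ge(1-t)^Ne^{-(N-1)\kappa Dt}\ge1-Ct,\qquad C:=N+(N-1)\kappa D.\qedhere
\]
\end{proof}

\section{Kantorovich potentials with different slopes}\label{sec:potentials}

In this section we show that potentials for two different multiples of $\ell$ must stay apart on most of a given set.

\begin{definition}
Let $a>0$ and let $B\subset X$ be nonempty and compact. A \emph{potential of slope $a$ with poles in $B$} is a function $f:X\to[-\infty,\infty)$ of the form
\[
f(x)=\max_{y\in B}\big[a\,\ell(x,y)-\psi(y)\big],\qquad\psi:B\to\R\ \text{continuous}.
\]
\end{definition}

Since $\ell$ is upper semicontinuous and $B$ is compact, the maximum is attained and $f$ is upper semicontinuous, hence Borel. By the reverse triangle inequality,
\begin{equation}\label{eq:slope}
f(z)\le f(x)-a\,\ell(x,z)\qquad\text{whenever }x\ll z.
\end{equation}
Equality holds when $z$ lies between $x$ and a maximizing pole of $x$. Along such a direction, a potential of larger slope decreases faster than $f$. The next proposition turns this observation into a volume bound.

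\begin{proposition}\label{prop:slopes}
Let $E,B\subset X$ be nonempty compact sets with $E\times B\subset X^2_\ll$. There is a constant $M$, depending only on the spacetime, $E$ and $B$, with the following property. If $f$ is a potential of slope $a$ with poles in $B$, and $g$ is any potential of slope $b>a$, then
\begin{equation}\label{eq:main}
\m\big(\{x\in E:\ |f(x)-g(x)|<\delta\,(b-a)\}\big)\le M\delta\qquad\text{for all }\delta>0.
\end{equation}
\end{proposition}

\begin{proof}
The set $J:=J^+(E)\cap J^-(B)$ is compact and contains $E$. Let $C$ be the constant of Lemma \ref{lem:contraction} for $D:=\max_{J\times B}\ell_+$, and put
\[
r:=\min_{E\times B}\ell>0,\qquad M:=\frac{2C\,\m(J)}{r},\qquad t:=\frac{2\delta}{r}.
\]
Then $M\delta=Ct\,\m(J)$, so \eqref{eq:main} is trivial if $t\ge1$. Assume $t<1$.

\smallskip
\textbf{Step 1: Finitely many poles.} Suppose that $f=\max\{q_1,\dots,q_n\}$, where $q_i(x):=a\,\ell(x,y_i)-\psi(y_i)$ and $y_i\in B$. Define the cells
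\[
V_i:=\{x\in J:\ x\ll y_i,\ \text{and $i$ is the least index with }q_i(x)=f(x)\}.
\]
They are pairwise disjoint Borel subsets of $J$, and they cover $E$. On their union $f$ is finite, so $h:=(f-g)/(b-a)$ is well defined there, with values in $(-\infty,+\infty]$. We claim that
\begin{equation}\label{eq:star}
x\in V_i,\ \ z\in Z_t(x,y_i)\quad\Longrightarrow\quad z\in V_i\ \text{ and }\ h(z)\ge h(x)+t\,\ell(x,y_i).
\end{equation}
Indeed, $x\ll z\ll y_i$, so $z\in J$. The reverse triangle inequality gives
\[
q_j(z)\le q_j(x)-a\,\ell(x,z)\qquad\text{for every }j,
\]
and equality holds for $j=i$. Hence $i$ is still the least maximizing index at $z$. This means that $z\in V_i$ and $f(z)=f(x)-a\,\ell(x,z)$. By \eqref{eq:slope} we also have $g(z)\le g(x)-b\,\ell(x,z)$. Subtracting, and using $\ell(x,z)=t\,\ell(x,y_i)$, we obtain \eqref{eq:star}.

Now consider the disjoint sets
\[
F_i:=\{x\in V_i\cap E:\ |h(x)|<\delta\},\qquad H_i:=\{x\in V_i:\ h(x)\ge\delta\}.
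\]
By \eqref{eq:star}, we have $Z_t(x,y_i)\subset H_i$ for every $x\in F_i\cup H_i$. For $x\in H_i$ this is because $h$ does not decrease. For $x\in F_i$ it is because $h$ increases by at least $tr=2\delta$. Lemma \ref{lem:contraction} therefore gives $\m(H_i)\ge(1-Ct)\big(\m(F_i)+\m(H_i)\big)$, and so
\[
\m(F_i)\le Ct\,\big(\m(F_i)+\m(H_i)\big)\le Ct\,\m(V_i).
\]
Summing over $i$ yields $\m(\bigcup_iF_i)\le Ct\,\m(J)=M\delta$, which is \eqref{eq:main}.

\smallskip
\textbf{Step 2: General poles.} Let $(y_i)$ be a dense sequence in $B$, and let $f_n:=\max\{q_1,\dots,q_n\}$ with $q_i$ as above. Since $\ell$ is continuous on $E\times B$, we have $f_n\to f$ pointwise on $E$. The inequality defining the set in \eqref{eq:main} is strict, so each point of that set satisfies the same inequality with $f_n$ in place of $f$ for all large $n$. As $M$ does not depend on $n$, Step 1 and Fatou's lemma finish the proof.
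\end{proof}

\section{Solution to the Lorentzian Monge problem}\label{sec:monge}

In this section we prove Theorem \ref{thm:main}. We first show that a coupling carried by countably many timelike rectangles can be rearranged, without lowering its value, so that each source point uses a single rectangle.

\begin{proposition}[Separation of sources]\label{prop:separation}
Let $\pi$ be a finite, compactly supported measure on $X^2$ whose first marginal is absolutely continuous with respect to $\m$. Suppose that $\pi$ is concentrated on a finite or countable union of compact rectangles $A_k\times B_k\subset X^2_\ll$, $k=1,2,\dots$. Then there are pairwise disjoint Borel sets $E_k\subset A_k$, and a measure $\pi'$ with the same marginals as $\pi$, such that $\pi'$ is concentrated on $\bigcup_kE_k\times B_k$ and $\int\ell\,d\pi'\ge\int\ell\,d\pi$.
\end{proposition}

\begin{proof}
We may assume that $\pi$ is a probability measure, with marginals $\mu$ and $\nu$. We may also intersect $A_k$ with $\spt\mu$ and $B_k$ with $\spt\nu$, and discard the empty rectangles.

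\smallskip
\textbf{Step 1: Choice of the coupling.} We add the label $k$ to the target. Let $Y:=X\times\N$, and consider the closed set
\[
S:=\bigcup_kA_k\times B_k\times\{k\}\subset X\times Y,
\]
on which $\ell(x,y)$ is bounded and continuous. Labelling each pair $(x,y)$ with the first rectangle that contains it lifts $\pi$ to a measure $\hat\pi$ on $S$. Let $\hat\nu$ be the $Y$-marginal of $\hat\pi$, and let $\mathcal C$ be the set of couplings of $\mu$ and $\hat\nu$ concentrated on $S$. It contains $\hat\pi$, and it is narrowly compact by Prokhorov's theorem. The functionals
\[
L(\sigma):=\int_S\ell(x,y)\,d\sigma(x,y,k),\qquad W(\sigma):=\int_S\frac{\ell(x,y)}{k}\,d\sigma(x,y,k)
\]
are continuous on $\mathcal C$.

Take $\eps_n\downarrow0$ and let $\sigma_n$ maximize $L+\eps_nW$ on $\mathcal C$. Passing to a subsequence, we may assume $\sigma_n\to\sigma\in\mathcal C$. Then $\sigma$ maximizes $L$ on $\mathcal C$. In particular $L(\sigma)\ge L(\hat\pi)=\int\ell\,d\pi$. Since also $L(\sigma)\ge L(\sigma_n)$, we get
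\begin{equation}\label{eq:gap}
(L+\eps_nW)(\sigma_n)-(L+\eps_nW)(\sigma)\le\eps_n\big(W(\sigma_n)-W(\sigma)\big)=o(\eps_n).
\end{equation}
Let $\mu_k$ be the first marginal of the part of $\sigma$ with label $k$. Then $\mu_k$ is concentrated on $A_k$, and $\sum_k\mu_k=\mu$. So we can write $\mu_k=w_k\m$ with $w_k\geq0$ Borel and $w_k=0$ outside $A_k$.

\smallskip
\textbf{Step 2: Duality.} Define $c_n(x,y,k):=(1+\eps_n/k)\,\ell(x,y)$ on $S$, and $c_n:=-\infty$ outside $S$. This cost is upper semicontinuous and bounded above, and $\sigma_n$ is optimal for it in $\Pi(\mu,\hat\nu)$. Theorem \ref{thm:duality} provides bounded continuous functions $\varphi_n$ on $X$ and $\psi_n$ on $Y$ such that
\[
\Delta_n(x,y,k):=\varphi_n(x)+\psi_n(y,k)-c_n(x,y,k)\ge0,\qquad\int_S\Delta_n\,d\sigma_n\le\eps_n^2.
\]
The couplings $\sigma$ and $\sigma_n$ have the same marginals, so \eqref{eq:gap} gives $\int_S\Delta_n\,d\sigma=o(\eps_n)$. Consider the potentials
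\[
f_{n,k}(x):=\max_{y\in B_k}\big[(1+\eps_n/k)\,\ell(x,y)-\psi_n(y,k)\big].
\]
For $(x,y,k)\in S$ we have $c_n(x,y,k)-\psi_n(y,k)\le f_{n,k}(x)\le\varphi_n(x)$, that is,
\[
0\le\varphi_n(x)-f_{n,k}(x)\le\Delta_n(x,y,k).
\]
Integrating against $\sigma$, we find that for every $k$,
\begin{equation}\label{eq:close}
\int_{A_k}|\varphi_n-f_{n,k}|\,w_k\,d\m=o(\eps_n).
\end{equation}

\smallskip
\textbf{Step 3: Different labels have disjoint sources.} Let $j<k$, and suppose that $w_jw_k>0$ on a set of positive measure. By inner regularity there is a compact set $E\subset A_j\cap A_k$, with $\m(E)>0$, on which $w_j$ and $w_k$ are bounded below by a positive constant. Then \eqref{eq:close} and the triangle inequality give
\begin{equation}\label{eq:tooclose}
\int_E|f_{n,k}-f_{n,j}|\,d\m=o(\eps_n).
\end{equation}
On the other hand, $f_{n,k}$ has poles in $B_k$ and slope $1+\eps_n/k$, while $f_{n,j}$ has the larger slope $1+\eps_n/j$. Let $M$ be the constant of Proposition \ref{prop:slopes} for $E$ and $B_k$; it does not depend on $n$. Fix $\delta>0$ with $M\delta\le\m(E)/2$. Then, for every $n$,
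\[
|f_{n,k}-f_{n,j}|\ge\delta\Big(\frac1j-\frac1k\Big)\eps_n
\]
on a subset of $E$ of measure at least $\m(E)/2$. This contradicts \eqref{eq:tooclose}.

Hence $w_jw_k=0$ almost everywhere for $j\ne k$. The sets $E_k:=\{w_k>0\}\setminus\bigcup_{j\ne k}\{w_j>0\}$ are pairwise disjoint, and $\mu_k$ is concentrated on $E_k\subset A_k$. The image $\pi'$ of $\sigma$ under $(x,y,k)\mapsto(x,y)$ has all the required properties.
\end{proof}

We now apply the proposition repeatedly, with shrinking targets. Optimality plays no role in this step.

\begin{theorem}\label{thm:dominate}
Let $\mu,\nu\in\Pc(X)$ with $\mu\ll\m$, and let $\pi\in\Pi(\mu,\nu)$ be chronological. Then there is a Borel map $T:X\to X$ such that $T_\#\mu=\nu$, $x\ll T(x)$ for $\mu$-a.e.\ $x$, and
\[
\int_X\ell(x,T(x))\,d\mu(x)\ge\int_{X\times X}\ell\,d\pi.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: Refinement.} We construct couplings $\pi_n\in\Pi(\mu,\nu)$ and sets $G_1\supset G_2\supset\cdots$ such that
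\[
\int\ell\,d\pi_n\ge\int\ell\,d\pi,\qquad\pi_n(G_n)=1,\qquad G_n=\bigcup_kE^n_k\times B^n_k.
\]
Here, for each $n$, the $E^n_k$ are countably many pairwise disjoint Borel subsets of $\spt\mu$, the $B^n_k$ are nonempty compact subsets of $\spt\nu$ of diameter at most $1/n$, and $\overline{E^n_k}\times B^n_k\subset X^2_\ll$.

Since $X^2_\ll$ is open, its intersection with $\spt\mu\times\spt\nu$ is a countable union of nonempty compact rectangles whose sides have diameter at most $1$. Proposition \ref{prop:separation}, applied to $\pi$ and these rectangles, gives $\pi_1$ and $G_1$.

Given $\pi_n$ and $G_n$, fix $k$ and write $B^n_k$ as a finite union of nonempty compact sets $B_{k,i}$ of diameter at most $1/(n+1)$. Apply Proposition \ref{prop:separation} to the restriction of $\pi_n$ to $E^n_k\times B^n_k$, with the rectangles $\overline{E^n_k}\times B_{k,i}$. This gives a measure $\pi'_k$ and disjoint sets $E_{k,i}$. The first marginal of $\pi'_k$ is concentrated on $E^n_k$, so we may take $E_{k,i}\subset E^n_k$. Then $\pi_{n+1}:=\sum_k\pi'_k$ and $G_{n+1}:=\bigcup_{k,i}E_{k,i}\times B_{k,i}$ complete the induction.

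\smallskip
\textbf{Step 2: The limit map.} The Borel set $X_0:=\bigcap_n\bigcup_kE^n_k$ has full $\mu$-measure. For $x\in X_0$, the sections $\{y:(x,y)\in G_n\}$ are decreasing nonempty compact sets of diameter at most $1/n$. They meet in a single point, which we call $T(x)$. On $X_0$, the map $T$ is the limit of the Borel maps sending each $E^n_k$ to a chosen point of $B^n_k$, so it is Borel. Outside $X_0$ we put $T(x):=x$.

For $x\in X_0$ we have $(x,T(x))\in G_1\subset X^2_\ll$. Moreover, $d(y,T(x))\le1/n$ for $\pi_n$-a.e.\ $(x,y)$. A continuous function $\phi:X^2\to\R$ is uniformly continuous on $\spt\mu\times\spt\nu$, so
\[
\lim_{n\to\infty}\int_{X\times X}\phi\,d\pi_n=\int_X\phi(x,T(x))\,d\mu(x).
\]
Functions $\phi$ depending only on $y$ give $T_\#\mu=\nu$. The choice $\phi=\ell_+$ gives the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:dominate} to the chronological maximizer $\pi$. The coupling $(Id,T)_\#\mu$ is a competitor in \eqref{eq:K}, so the inequality is an equality.
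\end{proof}

We end with an example of a branching spacetime to which Theorem \ref{thm:main} applies.

\begin{remark}\label{rem:branching}
Take $X=\R^2$ with the Euclidean distance and Lebesgue measure, and let $\ell(x,y):=\Lambda(y-x)$, where
\[
\Lambda(s,\xi):=\min\big\{\sqrt{s^2-\xi^2},\ s/2\big\}\ \text{ if }s\ge|\xi|,\qquad\Lambda(s,\xi):=-\infty\ \text{ otherwise}.
\]
The function $\Lambda$ is concave and positively homogeneous, and it defines a globally hyperbolic spacetime with the causal relations of the Minkowski plane. Contraction along straight segments gives $TMCP^+(0,2)$. From any point $x$ to $x+(4,0)$, both the straight segment and the broken line through $x+(2,0)$ and $x+(3,\tfrac12)$ are timelike geodesics, and they agree on their first half. By Jensen's inequality, translating a measure in $\Pc(X)$ by $(4,0)$ is $\ell^p$-optimal for every $p\in(0,1)$. Sending half of the mass along each of the two curves shows that the spacetime is not forward $p$-essentially non-branching for any such $p$.
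\end{remark}

\end{document}
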